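# Limits of spin curves over curves with planar singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a reduced curve with arbitrary planar singularities. We prove that the limits on $W$ of theta characteristics, and more generally of $r$-th roots of line bundles, are the same for all smoothings with smooth total space. Their multiplicities are given by a product of local numbers. We deduce that a general irreducible curve with prescribed planar singularities has a canonical configuration of theta hyperplanes. For $r\ge3$ we find all irreducible curves with planar singularities for which the hypothesis on the total space can be dropped.

## 1. Introduction

Limits of roots of line bundles on nodal curves are well understood. Cornalba [Co] treated theta characteristics. Jarvis [J] and Caporaso, Casagrande and Cornalba [CCC] treated roots of higher order. Caporaso and Sernesi [Ca], [CS] used such limits to show that a general canonical curve is determined by its theta hyperplanes, the hyperplanes cutting out twice an odd theta characteristic.

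For worse singularities, Harris [Ha] counted the locally free theta characteristics, and Piontkowski [Pi] counted the torsion-free ones of a given local type. Sorger [So] constructed moduli of theta characteristics on curves in a smooth surface.

Pacini [Pa] asked how theta characteristics specialize when smooth curves tend to a non-stable curve $W$. His questions concern the compactification of the family of odd theta characteristics, the dependence of its boundary on the smoothing, and the meaning of the boundary points. He answered them for general irreducible curves with cusps and tacnodes, and found that these singularities contribute factors $3$, $4$ and $6$ to the multiplicities.

His proof of independence of the smoothing uses Zariski's Main Theorem, and needs the set of all possible limits to be finite. A curve with a singularity which is not of type ADE has infinitely many theta characteristics [Pi], and the limits can indeed move with the smoothing (Remark 6.3). We show that they do not move as long as the total space is smooth, whatever the planar singularities are.

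As in [Pa], a smoothing is called *general* if its total space is smooth. No other genericity is meant. A curve has a general smoothing exactly when its singularities are planar.

Let $N$ be a line bundle on $W$ of degree divisible by $r\ge 2$. Adapting [J], we call a *root* of $N$ a pair $(F,b)$, where $F$ is a torsion-free sheaf of rank one and $b\colon F^{\otimes r}\to N$ is an isomorphism on the smooth locus. Given a smoothing and an extension $\mathcal N$ of $N$, each of the $r^{2g}$ roots on a smooth fiber has a limit of this kind. The formal sum of these limits is the *limit cycle*. Our main result is proved in Section 3.

**Theorem 1.** *Let $W$ be any curve with planar singularities. The limit cycle is the same for all general smoothings of $W$ and all extensions of $N$. The multiplicity of $(F,b)$ in it is*
$$\frac{r}{|\operatorname{Aut}(F,b)|}\prod_{p\in\operatorname{Sing}W} m(F_p),$$
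*where the integer $m(F_p)\ge0$ depends only on the germ of $(W,F,b)$ at $p$. Moreover, for any two general smoothings there is a bijection between the roots on their smooth fibers which preserves limits and commutes with monodromy.*

The number $m(F_p)$ counts certain cyclic coverings of the Milnor fiber. We have no closed formula for it in general. In Section 5 we recover the factors $3,4,6$ without stable reduction. We also express the numbers for every branch $y^a=x^c$ through torsion points of one Jacobian.

For $r=2$ and $N=\omega_W$, we call the members of the cycle of Theorem 1 the *limit theta characteristics* of $W$. The next result, proved in Section 4, constructs the configuration of [Pa] for all planar singularities.

**Theorem 2.** *Fix any finite list of plane curve singularities and any $\tilde g\ge0$. Let $W$ be a general irreducible curve with these singularities and geometric genus $\tilde g$, and assume $g\ge2$.*

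(i) *Every limit theta characteristic $F$ has $h^0(F)\le1$. Those with $h^0(F)=1$ define pairwise distinct hyperplanes $H_F\subset\mathbb P^{g-1}$.*

(ii) *In every general smoothing, all theta characteristics of the nearby fibers have $h^0\le 1$, and the theta hyperplanes of these fibers converge to*
$$\theta(W)=\sum_{h^0(F)=1}\Big(\prod_{p}m(F_p)\Big)H_F .$$

The proof rests on a vanishing statement, Theorem 4.1, which applies to non-planar singularities as well. Finally, Section 6 shows that for higher roots the smoothness of the total space is almost always needed.

**Theorem 3.** *Let $W$ be irreducible with planar singularities, and let $r\ge3$. The limit cycle is the same for all smoothings of $W$ if and only if every singularity of $W$ has type*
$$A_1,\ A_2,\ A_3,\ A_4\quad\text{when } r=3,\qquad\qquad A_1,\ A_2\quad\text{when } r\ge4 .$$
*In all other cases infinitely many non-isomorphic sheaves occur as limits.*

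We use the following conventions. We work over $\mathbb C$, in the analytic topology. A *curve* is reduced, connected and projective, and $g$ is its arithmetic genus. A *smoothing* of $W$ is a proper flat map $f\colon\mathcal W\to\Delta$ to a disc, with $W_0=W$ and $W_t$ smooth for $t\ne0$. We shrink $\Delta$ when needed. Configurations of hyperplanes are cycles, and a hyperplane of $\mathbb P^{g-1}$ means a point of $|\omega_W|$. The singularity $A_n$ is $y^2=x^{n+1}$. We set $N_g=2^{g-1}(2^g-1)$ and $N_g^+=2^{g-1}(2^g+1)$.

We use freely two standard facts. Deformations of the singular points of $W$ extend to deformations of $W$, and line bundles on $W$ extend to every smoothing.

## 2. Review of limits of roots

In this section and the next, the singularities of $W$ are arbitrary unless otherwise stated. Fix a smoothing and an extension $\mathcal N$ of $N$. Let $\mathcal W_k$ be obtained by the base change $t=\tau^k$, and let
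$$j\colon\mathcal U_k=\mathcal W_k-\operatorname{Sing}W\longrightarrow\mathcal W_k$$
be the inclusion. The surface $\mathcal U_k$ is smooth and $\mathcal W_k$ is Cohen–Macaulay, so $\mathcal W_k$ is normal. We fix $t>0$ and view $W_t$ inside $\mathcal U_k$ by taking $\tau>0$. Direct limits over $k$ are taken with respect to divisibility.

On a manifold, a root of a line bundle means a line bundle with an isomorphism of its $r$-th power to the given one. This is a topological object. Roots of the trivial bundle are the same as $\mu_r$-torsors, and the local isomorphisms between two roots form a $\mu_r$-torsor.

**Lemma 2.1.** *Every root of $\mathcal N|_{W_t}$ extends to $\mathcal U_k$ for some $k$. Every isomorphism over $W_t$ between two roots on $\mathcal U_k$ extends uniquely to $\mathcal U_k$.*

*Proof.* Over the punctured disc the family is a fiber bundle, and monodromy permutes the finitely many roots on $W_t$. After a base change the given root is invariant, so it extends to $\mathcal W_k-W$. Near a smooth point of $W$ it is a $\mu_r$-torsor on the complement of $\tau=0$. A further base change of degree $r$ kills the monodromy around $\tau=0$, and the root extends across the smooth locus of $W$.

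The group $\pi_1(\mathcal W_k-W)$ is generated by $\pi_1(W_t)$ and the boundary of a small disc transverse to $W$ at a smooth point. Hence $\pi_1(W_t)\to\pi_1(\mathcal U_k)$ is surjective, which gives the second claim. ∎

### 2.1. The limit of a root

Let $\mathcal L$ be a root on $\mathcal U_k$, and set $\mathcal F=j_*\mathcal L$. Near a singular point, trivialize $\mathcal N$. The torsor defining $\mathcal L$ extends to a finite normal covering [GR], and $\mathcal F$ is an eigensheaf of the direct image of its structure sheaf. So $\mathcal F$ is coherent of depth two.

Therefore $\mathcal F$ is flat over the disc and $F=\mathcal F/\tau\mathcal F$ is torsion-free. The isomorphism $\mathcal L^{\otimes r}\to\mathcal N$ extends by normality and gives $b\colon F^{\otimes r}\to N$. A further base change preserves depth two, so it does not change $(F,b)$. By Lemma 2.1, $(F,b)$ depends only on $\mathcal L|_{W_t}$. We call it the *limit* of that root. If $W$ is irreducible, $F$ is the limit in the compactified Jacobian of [AK], since the latter is separated.

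### 2.2. Theta characteristics

Suppose that $W$ has planar singularities, $r=2$ and $\mathcal N=\omega_f$. Then $\mathcal F\simeq\mathcal Hom(\mathcal F,\omega_f)$, because both sheaves are reflexive. Since $\mathcal W_k$ is Gorenstein and $\mathcal F$ has depth two, $\mathcal Ext^1(\mathcal F,\omega_f)=0$. Thus $b$ induces an isomorphism
$$F\simeq\mathcal Hom(F,\omega_W).\tag{1}$$

The parity of $h^0$ is constant in the family $\mathcal F$, by Mumford's argument [Mu]. Indeed, let $D$ be a sufficiently ample sum of sections through smooth points of $W$. The residue pairing makes $f_*(\mathcal F(D)/\mathcal F(-D))$ an orthogonal bundle. It has the maximal isotropic subbundles $f_*\mathcal F(D)$ and $f_*(\mathcal F/\mathcal F(-D))$, whose fibers meet in the space of sections of $\mathcal F$ on the corresponding curve. The dimension of such an intersection has constant parity.

## 3. The local setup and independence of the smoothing

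Let $p$ be a singular point of $W$, and let $S$ be the germ of $\mathcal W$ at $p$. The germ of $\mathcal W_k$ is
$$S_k=\{\tau^k=f\}\subset S\times\mathbb C .$$
Choose a trivialization of $N$ near $p$ and extend it to $\mathcal N$. Let $W^*$ be the punctured germ of $W$ at $p$. It is a union of punctured discs.

**Definition 3.1.** Let $Q$ be a $\mu_r$-torsor on $W^*$. A *filling* of $Q$ is a $\mu_r$-torsor $P$ on $S_k-p$, for some $k$, together with an isomorphism $P|_{W^*}\simeq Q$. Let $X_S(Q)$ be the direct limit over $k$ of the sets of isomorphism classes of fillings.

A filling has no non-trivial automorphisms, since $S_k-p$ is connected. The construction of Section 2.1 attaches to $\xi\in X_S(Q)$ an $\mathcal O_{W,p}$-module $M(\xi)$. It is a submodule of the sections on $W^*$ of the line bundle associated to $Q$. We call it the *lattice* of $\xi$, and we set
$$m_S(M)=\#\{\xi\in X_S(Q):M(\xi)=M\}.$$
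This number depends only on the isomorphism class of the local root $(M,b)$. It does not depend on the trivialization of $N$, because units have $r$-th roots.

Let $\Phi$ be the Milnor fiber at $p$. It is a connected surface with boundary. Its first Betti number is $\mu=2\delta-\beta+1$, where $\delta$ is the delta invariant and $\beta$ the number of branches [BG].

**Lemma 3.2.** *The set $X_S(Q)$ has $r^\mu$ elements if the monodromies of $Q$ on the branches have product $1$. Otherwise it is empty.*

*Proof.* Represent $S$ by a Milnor tube, that is, the part of a small closed ball lying over a much smaller disc. The proof of Lemma 2.1 applies to the tube. It shows that, in the limit over $k$, torsors on the punctured tubes are equivalent to torsors on $\Phi$. This is compatible with shrinking the tube, since the smaller Milnor fiber is a deformation retract of the larger one.

The boundaries of the fibers form a trivial bundle over the disc, so we may view $Q$ as a torsor on $\partial\Phi$. Hence $X_S(Q)$ is the set of extensions of $Q$ to $\Phi$. These exist exactly under the stated condition, and they then form a principal homogeneous space under $H^1(\Phi,\partial\Phi;\mu_r)$. This group has order $r^\mu$. ∎

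For a root $L$ of $N$ on the smooth locus $W^{sm}$, let $Q_p(L)$ be the torsor which it defines near $p$.

**Proposition 3.3.** *The groupoid of roots of $\mathcal N|_{W_t}$ is equivalent to the groupoid of collections $(L,(\xi_p))$, where $L$ is a root of $N$ on $W^{sm}$ and $\xi_p$ is a filling of $Q_p(L)$ for each singular point $p$. The limit of the root is the extension of $L$ by the lattices $M(\xi_p)$. The multiplicity of $(F,b)$ in the limit cycle is*
$$\frac r{|\operatorname{Aut}(F,b)|}\prod_p m_{S}(F_p),\tag{2}$$
*where in each factor $S$ is the germ of $\mathcal W$ at $p$. In particular the limit cycle does not depend on $\mathcal N$.*

*Proof.* By Lemma 2.1 we may consider roots on $\mathcal U_k$, in the limit over $k$. Cut $\mathcal U_k$ into the punctured Milnor tubes and the part outside them. The outer part is a topologically trivial family of bordered surfaces over the disc. So roots on it and on its boundary, and their isomorphisms, are equivalent to those on its central fiber. That fiber is a deformation retract of $W^{sm}$.

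A root on $\mathcal U_k$ consists of a root on the outer part, torsors on the punctured tubes, and isomorphisms along the common boundaries. These data are exactly $(L,(\xi_p))$. The construction of the limit is local, which gives the second claim.

Now fix $(F,b)$, and let $L$ be its restriction to $W^{sm}$. The group $\operatorname{Aut}(F,b)$ consists of the automorphisms of $L$ preserving all the lattices $F_p$. The roots with limit $(F,b)$ correspond to its orbits on $\prod_p\{\xi_p:M(\xi_p)=F_p\}$. Every stabilizer is the automorphism group of a root on the connected curve $W_t$, so it has order $r$. This proves (2). ∎

The sets $X_S(Q)$ were defined using the function $f$. The key point is that only its zero divisor matters.

**Theorem 3.4.** *Let $\mathcal W$ and $\mathcal W'$ be smoothings of a curve $W$ with arbitrary singularities. Suppose that at each singular point there is an isomorphism of surface germs $S\simeq S'$ which is the identity on $W$. It need not commute with the maps to $\Delta$. Then $m_S=m_{S'}$ at each singular point. Moreover, there is a bijection between the roots on $W_t$ and those on $W'_t$ which preserves limits and commutes with monodromy.*

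*Proof.* Identify $S$ with $S'$. The functions $f$ and $f'$ both generate the ideal of $W$ in $S$, so $f'=\exp(h)f$ for a holomorphic germ $h$. Define
$$S_k\longrightarrow S'_k,\qquad (s,\tau)\longmapsto\big(s,\ \exp(h(s)/k)\,\tau\big).$$
These maps are isomorphisms, and they are the identity on $W=\{\tau=0\}$. They commute with the transition maps $S_{kl}\to S_k$ and with the action of $\mu_k$ on $\tau$.

The lattice of a filling is obtained by extending a line bundle across $p$ and restricting to $W$. It therefore depends only on the pair $(S_k,W)$ and on the filling. We get bijections $X_S(Q)\to X_{S'}(Q)$ which preserve lattices and are natural in $Q$.

Now apply Proposition 3.3. Monodromy is induced by $\tau\mapsto\exp(2\pi i/k)\tau$. It fixes $L$ and acts on each $\xi_p$, so it commutes with our bijections. ∎

*Proof of Theorem 1.* For general smoothings, $S$ and $S'$ are smooth surface germs. Coordinates $x,y$ on $S$ restrict to minimal generators of the maximal ideal of $\mathcal O_{W,p}$. Any lifts of these generators to $S'$ are coordinates on $S'$. This gives an isomorphism $S\simeq S'$ which is the identity on $W$. So Theorem 3.4 applies. Its proof is local, and shows that $m=m_S$ depends only on the germ $(W,p)$. Formula (2) gives the multiplicities. ∎

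## 4. Theta hyperplanes and enumerative results

Fix finitely many curve singularities, with $n$ branches in all, and fix a parametrization of each branch. Let $C$ be a smooth curve of genus $\tilde g$, with distinct points $q_1,\dots,q_n$ and local coordinates $z_1,\dots,z_n$ at them. Inserting the given singularities by means of the $z_i$ produces an irreducible curve $W$ with normalization $C$.

Every irreducible curve with these singularities and this geometric genus arises in this way, and only finite jets of the $z_i$ matter. We call $W$ *general* if $(C,q_i,z_i)$ is general in the irreducible space of such data.

### 4.1. A vanishing theorem

Let $L$ be a square root of the canonical bundle on $C-\{q_1,\dots,q_n\}$. For exactly one $\epsilon_i\in\{0,\frac12\}$, there is a section $\sigma_i$ of $L$ on a punctured disc at $q_i$ with
$$\sigma_i^2=z_i^{2\epsilon_i}\,dz_i/z_i .$$
It is unique up to sign, and a choice of all the $\sigma_i$ is a *framing*. Let $R$ be the set of points with $\epsilon_i=0$. Its cardinality is even.

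For $k\in\epsilon_i+\mathbb Z$ put
$$e_{i,k}=z_i^{k-\epsilon_i}\sigma_i=z_i^k(dz_i/z_i)^{1/2}.$$
Let $H$ be the space of formal series $\sum a_{i,k}e_{i,k}$ with $k$ bounded below. We regard it as a fixed space, depending only on the $\epsilon_i$. The sum of residues gives it the symmetric form
$$\langle e_{i,k},e_{i',k'}\rangle=\delta_{ii'}\delta_{k+k',0}.$$
The subspaces $H_{>\ell}$ and $H_{\ge\ell}$ are defined by the corresponding bounds on $k$. A subspace $M$ is *Lagrangian* if $M=M^\perp$.

Let $V$ be the space of sections of $L$ whose squares are meromorphic on $C$. The framing embeds $V$ in $H$. For a large integer $\ell$, the space
$$H^{(\ell)}=H_{\ge-\ell}/H_{>\ell}$$
is non-degenerate of dimension $2n\ell+|R|$. By Riemann–Roch and the residue theorem, $V\cap H_{\ge-\ell}$ embeds in it as a Lagrangian subspace.

**Theorem 4.1.** *Fix the $\epsilon_i$, and fix an isotropic subspace $M\subset H$ containing $H_{>\ell}$ for some $\ell$. Let $(C,q_i,z_i)$ be general. Then, for every $L$ with these $\epsilon_i$ and every framing,*
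$$\dim(V\cap M)\le1 .$$
*If $M$ is not Lagrangian, then $V\cap M=0$.*

We use the action of coordinate changes on Laurent series, familiar from [ADKP], to degenerate $M$ to a fixed point. This is the idea behind generic initial ideals [Ga].

*Proof.* Choose a family of smooth curves over a smooth irreducible base dominating $M_{\tilde g}$. Let $T$ be the variety of all choices of a fiber, of the points $q_i$ and of sufficiently high jets $z_i$. The choices of $L$ and of a framing form a finite étale covering of $T$. Let $T'$ be one of its connected components. The function $\dim(V\cap M)$ is upper semicontinuous on $T'$, and also in $M$.

Assume first that $M$ is Lagrangian. It suffices to find one point of $T'$ where $\dim(V\cap M)\le1$.

*First Step: reduction to invariant subspaces.* Let $G$ be the group of jets of coordinate changes $z_i\mapsto a_iz_i+\cdots$, each with a chosen square root of $a_i$. It is a connected solvable algebraic group. It acts compatibly on $T'$ and on $H^{(\ell)}$, preserving the form. So the minimum of $\dim(V\cap M)$ on $T'$ does not change when $M$ is translated by $G$.

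By Borel's fixed point theorem, the closure of the orbit of $M$ in the Grassmannian of Lagrangians of $H^{(\ell)}$ contains a fixed point. By semicontinuity we may replace $M$ by this fixed point.

The torus of rescalings acts on the $e_{i,k}$ with $k\ne0$ by distinct non-trivial characters. Hence $M$ is spanned by one vector from each pair $e_{i,k},e_{i,-k}$ with $k>0$, together with a Lagrangian subspace
$$\Lambda\subset\mathbb C^R=\bigoplus_{q_i\in R}\mathbb C\,e_{i,0}.$$
For $d\ge1$, the vector field $z_i^{d+1}\partial/\partial z_i$ sends $e_{i,-k}$ to $(\frac d2-k)\,e_{i,d-k}$. Suppose that $e_{i,-k}\in M$ with $k\ge1$. If $k$ is an integer, taking $d=k$ gives $e_{i,0}\in M$. If not, taking $d=k\pm\frac12$ gives $e_{i,\pm1/2}\in M$. Both contradict isotropy.

Therefore $M$ is obtained from $\Lambda\oplus H_{>0}$ by exchanging $e_{i,1/2}$ for $e_{i,-1/2}$ at some of the points outside $R$.

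*Second Step: the case $M=\Lambda\oplus H_{>0}$.* Let $\kappa$ be the extension of $L$ to $C$ generated by the $\sigma_i$, so that $\kappa^2=\omega_C(R)$. Then $V\cap M$ consists of the sections of $\kappa$ whose vector of values on $R$ lies in $\Lambda$.

If $R$ is empty, then $h^0(\kappa)\le1$ for general $C$. Indeed, two independent sections $s,s'$ would give the element $s\otimes s'-s'\otimes s$ in the kernel of the Petri map, which is injective on a general curve [Gi].

Let $R$ be non-empty and let $(C,R)$ be general. We claim that $H^0(\kappa(-R))=0$. The square of a non-zero section would be a holomorphic differential with odd order exactly at the points of $R$. This is impossible for $\tilde g\le1$. For $\tilde g\ge 2$ it would have $d\le\tilde g-1+|R|/2$ distinct zeros. Curves with a canonical divisor supported at $d$ points form a family of dimension $2\tilde g-2+d$ (see [KZ]). This is less than $3\tilde g-3+|R|$, which proves the claim.

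By Serre duality $h^0(\kappa)=|R|/2$. By the residue theorem, evaluation on $R$ identifies $H^0(\kappa)$ with a Lagrangian subspace $\Lambda'\subset\mathbb C^R$. We must arrange that $\dim(\Lambda\cap\Lambda')\le1$.

We may change the signs of the framing at any two points of $R$ without leaving $T'$. To see this, choose a disc containing these two points and no other $q_i$, with a coordinate $x$ in which they are $x=\pm a$. On the disc, $\kappa$ has a generator $\varsigma$ with $\varsigma^2=dx/(x^2-a^2)$. Let $a$ turn once around $0$, and keep all the data outside the disc fixed. This is possible because $(1-a^2/x^2)^{1/2}$ is single-valued near the boundary of the disc. The framings at the two points are $\sqrt{x+a}\,\varsigma$ and $\sqrt{x-a}\,\varsigma$, and both return with the opposite sign.

Now let $v\in\Lambda\cap\Lambda'$ have $v_i\neq0$, and let $s_i$ change the sign of the $i$-th coordinate. If $w\in\Lambda\cap s_i\Lambda'$, then $\langle w,v\rangle=\langle s_iw,v\rangle=0$, so $w_i=0$. It follows that
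$$\Lambda\cap s_i\Lambda'=\{w\in\Lambda\cap\Lambda':w_i=0\},$$
which has dimension one less. As long as $\dim(\Lambda\cap\Lambda')\ge2$, two sign changes lower it by two. This completes the step.

*Third Step: the exchanges.* We make them one at a time. Suppose that the bound holds for $M$ at some point of $T'$, and that $M'$ is obtained by one more exchange, at $q_i$. The only condition imposed by $M$ at $q_i$ is regularity. So we can move $q_i$, staying in $T'$, without changing the space of sections $V\cap M$. Choose $q_i$ so that no non-zero section in this space vanishes there. Then $V\cap M\cap M'=0$. Since $M\cap M'$ is a hyperplane in $M'$, we get $\dim(V\cap M')\le1$.

This proves the theorem for Lagrangian $M$. If $M$ is not Lagrangian, it lies in two Lagrangians belonging to opposite families of the orthogonal Grassmannian. Their intersections with $V$ have dimensions of opposite parity, both at most one for general data. So one of them is zero. ∎

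*Proof of Theorem 2.* Let $F$ be a limit theta characteristic, and let $L=F|_{W^{sm}}$. A framing embeds the sum of the completed stalks $F_p$ in $H$, as a subspace $M$ containing some $H_{>\ell}$. We have $H^0(F)=V\cap M$. By (1) and the description of $\omega_W$ by residues, $M$ is Lagrangian.

By Lemma 3.2 and Theorem 1, the subspaces $M$ obtained in this way belong to a finite list which depends only on the parametrized singularities. Apply Theorem 4.1 to the members of this list and to the intersections of any two of them with the same $\epsilon_i$. For general $W$ we get $h^0(F)\le1$.

If $s$ spans $H^0(F)$, then $b(s\otimes s)$ is a non-zero section of $\omega_W$. It defines $H_F$. Suppose that $H_F=H_{F'}$, and scale the sections so that $b(s\otimes s)=b'(s'\otimes s')$. Then $s\mapsto s'$ identifies the two roots on $W^{sm}$, and $s\in V\cap M\cap M'$. By Theorem 4.1, $M\cap M'$ must be Lagrangian. So $M=M'$ and the two roots are isomorphic. This proves (i).

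Take any general smoothing. By Theorem 1 its limits are the sheaves just considered, so $h^0\le1$ on the nearby fibers by semicontinuity. By Section 2.2, the odd theta characteristics are exactly those whose limit has $h^0(F)=1$. For these, $f_*\mathcal F$ is a line bundle compatible with base change. The square of a generator defines the theta hyperplane on the smooth fibers, and it defines $H_F$ on $W$. Finally, $\operatorname{Aut}(F,b)=\{\pm1\}$ because $W$ is irreducible. So Theorem 1 gives the stated multiplicities. ∎

### 4.2. The number of theta hyperplanes of each type

By Theorem 2, counting theta hyperplanes reduces to counting odd theta characteristics of given local type. The latter count goes back to [Ha] and [Pi]. We record the outcome in our notation.

Fix local types $(M_p,b)$ with $m(M_p)>0$. Let $\beta_p$ be the number of branches at $p$, and put
$$a=\prod_p\frac{2^{\beta_p}}{|\operatorname{Aut}(M_p,b)|}.$$
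The local types determine $R$. If $R$ is empty, let $d=\dim M/(M\cap H_{>0})$, where $M$ is the sum of the completions of the $M_p$.

**Corollary 4.2.** *Let $W$ be as in Theorem 2. The number of distinct hyperplanes of $\theta(W)$ with these local types is*
$$2^{2\tilde g-1}a\ \ \text{if }R\ne\emptyset,\qquad aN_{\tilde g}\ \ \text{if }R=\emptyset\text{ and }d\text{ is even},\qquad aN^+_{\tilde g}\ \ \text{if }R=\emptyset\text{ and }d\text{ is odd}.$$

*Proof.* There are $2^{2\tilde g}$ choices of $L$. For each there are $a$ choices of lattices, permuted transitively by the sign changes on the branches. A sign change at a point of $R$ has determinant $-1$ on $H^{(\ell)}$, so it reverses the parity of $\dim(V\cap M)$. If $R$ is empty, then $\dim(V\cap M)\equiv h^0(C,\kappa)+d\pmod 2$. ∎

## 5. The local multiplicities

Let $W$ be irreducible with planar singularities, and let $S$ be the germ at $p$ of any smoothing. Write $\mathcal O=\mathcal O_{W,p}$, and let $\tilde{\mathcal O}$ be its normalization. For a lattice $M=M(\xi)$, let $rv_i$ be the least order of $b(s^{\otimes r})$ on the $i$-th branch, for $s\in M$. The torsor $Q$ determines each $v_i$ modulo $\mathbb Z$.

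**Lemma 5.1.**

(i) *The module $M$ is cyclic if and only if the torsor $P$ of $\xi$ is trivial. In that case $m_S(M)=1$. Otherwise all the $v_i$ are positive.*

(ii) *We have $\sum_i v_i+\dim(\tilde{\mathcal O}M/M)=\delta$.*

*Proof.* (i) If $M$ is cyclic, then $\mathcal F$ is free at $p$ by Nakayama's lemma. The $r$-th power of a generator has no zero on $S_k-p$, so it is a unit. Dividing the generator by an $r$-th root of this unit trivializes $P$. Conversely, the fillings with trivial $P$ correspond to trivializations of $Q$ up to $\mu_r$. These generate distinct cyclic lattices.

If some $v_i=0$, then $b(s^{\otimes r})$ is a unit of $\mathcal O$ for some $s\in M$. Any $s'\in M$ then equals $b(s'\otimes s^{\otimes (r-1)})\,b(s^{\otimes r})^{-1}s$, so $M$ is cyclic.

(ii) The monodromies of $Q$ have product $1$, and $r$ divides $\deg N$. So there is a root $L$ on $W^{sm}$ inducing $Q$ at $p$ and trivial torsors at the other singular points. Use $\xi$ at $p$ and trivial fillings elsewhere. By Proposition 3.3 we get a limit $F$, and by flatness $\chi(F)-\chi(\mathcal O_W)=\deg N/r$. The pull-back of $F$ to the normalization, modulo torsion, has degree $\deg N/r-\sum v_i$. Comparing Euler characteristics gives (ii). ∎

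For a double point, the rings between $\mathcal O$ and $\tilde{\mathcal O}$ form a chain
$$\mathcal O=\mathcal O_\delta\subset\dots\subset\mathcal O_0=\tilde{\mathcal O},\qquad \dim\tilde{\mathcal O}/\mathcal O_d=d.$$
Every torsion-free module of rank one is isomorphic to one of them [Ba]. So a non-cyclic lattice has the form
$$M=s\,\mathcal O_d,\qquad d<\delta,\qquad \sum v_i=\delta-d,\qquad v_i>0,\qquad b(s^{\otimes r})\,\mathcal O_d\subset\mathcal O.\tag{3}$$

**Example 5.2.** For a cusp, (3) leaves only $M=z\,\mathbb C\{z\}$. By Lemmas 3.2 and 5.1 its multiplicity is $r^2-1$.

For a tacnode, $\tilde{\mathcal O}=\mathbb C\{x\}^2$ and $\mathcal O_d=\mathbb C\{x\}+x^d\tilde{\mathcal O}$. Let $r=2$. The trivial torsor $Q$ has eight fillings. Two of them have trivial $P$, and by (3) the other six have lattice $x\tilde{\mathcal O}$. The torsor which is non-trivial on both branches also has eight fillings. By (3) their lattices are $(\sqrt x,\pm\sqrt x)\,\mathcal O_1$. An automorphism of $Q$ exchanges these two lattices, so each has multiplicity four.

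For $r=2$ we have thus recovered the factors $3,6,4$ of [Pa, Theorem 3].

Now consider the branch $y^a=x^c$, with $a,c\ge2$ coprime, parametrized by $x=z^a$, $y=z^c$. Let $E$ be the smooth projective model of $y^a-x^c=1$. It has genus $\delta$ and one point $\infty$ at infinity. For $\eta\in\operatorname{Pic}(E)[r]$, let $M_\eta\subset\mathbb C\{z\}$ consist of the series involving only the powers $z^d$ with
$$h^0(\eta(d\infty))>h^0(\eta((d-1)\infty)).$$

**Proposition 5.3.** *For this branch, $m(M)=\#\{\eta\in\operatorname{Pic}(E)[r]:M_\eta=M\}$.*

*Proof.* Take $f=y^a-x^c$ and $k=ac$. The monomials $x^iy^l$ with $l<a$ form a basis of the functions on $E-\infty$ and have distinct pole orders. Hence
$$\mathbb C[x,y,\tau]/(f-\tau^{k})=\bigoplus_{d\ge0}H^0(E,\mathcal O(d\infty)).$$
The complement of the vertex in this cone is a $\mathbb C^*$-bundle over $E$, whose fiber over $\infty$ is the punctured branch.

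Pulling back the bundles $\eta$ gives $r^{2\delta}$ fillings. They are distinct, because they are distinct on $\{\tau=1\}=E-\infty$. By Lemma 3.2 there are no others. The module of sections of the pull-back of $\eta$ is $\bigoplus_d H^0(\eta(d\infty))$. A section of degree $d$ restricts on the branch to a multiple of $z^d$. This multiple is non-zero exactly when the pole has order $d$. ∎

For $r=2$, the multiplicity of $z^\delta\mathbb C\{z\}$ is therefore the number of theta characteristics of $E$ without sections, since $\omega_E=\mathcal O((2\delta-2)\infty)$.

For instance, take the non-simple singularity $y^4=x^5$. Here $E$ is a smooth plane quintic. Its line bundles of degree five with $h^0\ge2$ are the $\mathcal O_E(1)(q-q')$, and the only theta characteristic among them is $\mathcal O_E(1)$, which is odd. So the multiplicity is $N_6^+=2080$.

### 5.1. Spin curves over curves with planar singularities

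Proposition 3.3 suggests the following definition. It involves neither a smoothing of $W$ nor a stable reduction.

**Definition 5.4.** Let $W$ have planar singularities, and let $r$ divide $2g-2$. An *$r$-spin structure* on $W$ is an $r$-th root $L$ of $\omega_{W^{sm}}$, together with a filling of $Q_p(L)$ at each singular point. The fillings are taken on the surfaces $\tau^k=f_p(x,y)$, where $f_p$ is a local equation of $W$.

By the proof of Theorem 3.4, other local equations give an equivalent notion. By Proposition 3.3 there are exactly $r^{2g}$ such structures. For any general smoothing, the roots on the smooth fibers form a covering of the punctured disc. The boundary points of its smooth completion are the orbits of the $r$-spin structures of $W$ under $\tau\mapsto\exp(2\pi i/k)\tau$.

## 6. Smoothings with singular total space

We first construct limits by pulling back from the singularity $uv=w^r$. For nodes, modules with a similar presentation are used in [J], following Faltings.

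**Lemma 6.1.** *Let a reduced plane curve germ have equation $AB=U^r$. Assume that $A,B,U\in\mathbb C\{x,y\}$ vanish at the origin and that $U$ vanishes identically on no branch. Then, for some smoothing of the germ,*
$$A^{1/r}\,(\mathcal O+\mathcal O\cdot B/U)$$
*is the lattice of a filling.*

*Proof.* Let $Y=\{uv=w^r\}$. The family $(A+\alpha_1)(B+\alpha_2)=(U+\alpha_3)^r$ over $\mathbb C^3$ has total space isomorphic to $\mathbb C^2\times Y$. Its singular locus has dimension two, so its general fiber is smooth. Restricting to a general line through $0\in\mathbb C^3$ gives a smoothing $S$, with a map $\phi\colon S\to Y$. Points of $\phi^{-1}(0)$ are singular points of fibers, so $\phi^{-1}(0)=\{p\}$.

Write $Y=\mathbb C^2/\mu_r$, with $u=\zeta_1^r$, $v=\zeta_2^r$ and $w=\zeta_1\zeta_2$. The module generated by $\zeta_1$ and $\zeta_2^{r-1}=\zeta_1v/w$ is a root of the trivial bundle on $Y-0$. It is presented by the matrix
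$$\begin{pmatrix}v&-w^{r-1}\\-w&u\end{pmatrix}.$$
Its pull-back to $S$ is the cokernel of a square matrix over $\mathbb C\{x,y,t\}$ whose determinant is the equation of $S$. So the pull-back has depth two, and it is the sheaf $\mathcal F$ of Section 2.1. Restricting its two generators to the central fiber gives the stated lattice. ∎

**Proposition 6.2.** *Let $W$ be irreducible with planar singularities. Suppose that it has a point of type $A_3$ and $r\ge4$, or a point of type $A_5$ or $D_4$ and $r=3$. Then infinitely many non-isomorphic sheaves are limits of roots along smoothings of $W$.*

*Proof.* Let $p$ be the given point. Let $\mathcal O'\subset\tilde{\mathcal O}$ be the ring of functions taking the same value at the origins of all branches. We apply Lemma 6.1 with the following choices, where $c$ is a general constant.

*Type $A_3$.* Take $A=y$, $B=y-cx^2$, $U=x$. The branches $y=y_1(x)$ and $y=y_2(x)$ satisfy $y_1+y_2=cx^2$ and $y_1y_2=-x^r$. Their difference has order two, so $\mathcal O=\mathbb C\{x\}+x^2\tilde{\mathcal O}$ for all such $c$. Since $B/U=(-y_2/x,-y_1/x)$, we get $\mathcal O+\mathcal O\cdot B/U=\mathcal O'$. The orders of $A$ are $(2,r-2)$. Its leading coefficients are $(c,-1/c)$ if $r>4$, and the two roots of $\lambda^2-c\lambda-1$ if $r=4$.

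*Type $A_5$.* Take $A=y$, $B=y-cx^3$, $U=x^2$. The branches are $y=\lambda_ix^3$, with $\lambda_i^2-c\lambda_i-1=0$. We have $\mathcal O=\mathbb C\{x\}+x^3\tilde{\mathcal O}$ and $B/U=(-\lambda_2x,-\lambda_1x)$. Again $\mathcal O+\mathcal O\cdot B/U=\mathcal O'$.

*Type $D_4$.* Let the equation be a cubic form $f$. Take general linear forms $A$ and $U$, with $U$ scaled so that $A$ divides $f+U^3$, and let $B$ be the quotient. Then $B/U$ is homogeneous of degree one. It is not in $\mathcal O$, for otherwise $U$ would divide $B$ and hence $f$. As $\mathcal O$ has codimension one in $\mathcal O'$, we again get $\mathcal O'$.

In each case we obtain lattices $M=A^{1/r}\mathcal O'$. The orders of $A$ are fixed, while the vector of its leading coefficients takes infinitely many values in projective space. So we have infinitely many lattices for one torsor $Q$, all with the same $\tilde{\mathcal O}M$.

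Extend the local smoothings to smoothings of $W$. Fix $L$ and trivial fillings at the other singular points, as in the proof of Lemma 5.1. Proposition 3.3 gives infinitely many limits $F$. They are distinct subsheaves of the direct image of one line bundle on the normalization, and each generates that line bundle. An isomorphism between two of them induces an automorphism of the line bundle, hence is a scalar. So they are pairwise non-isomorphic. ∎

*Proof of Theorem 3.* Suppose that the singularities are in the list. We claim that for each $Q$ the conditions (3) allow at most one non-cyclic lattice.

For $A_1$ and $A_2$ we have $d=0$ and $\sum v_i=1$. The $v_i$ are positive and known modulo $\mathbb Z$, so they are determined, and so is $M$.

For $A_3$ and $A_4$, let $r=3$. If $d=1$, then $b(s^{\otimes3})\in\mathcal O$ has orders $(1,2)$ or $(2,1)$ on $A_3$, and order $3$ on $A_4$. There are no such functions. So $d=0$ and $\sum v_i=2$. This determines $M$ for $A_4$. For $A_3$, the last condition in (3) gives $3v_i\ge2$. Then $v_i\in[\frac23,\frac43]$, so $v_i$ is determined by its class modulo $\mathbb Z$.

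This proves the claim. By Lemmas 3.2 and 5.1, the total number of fillings and the cyclic lattices do not depend on $S$. Hence $m_S$ does not depend on $S$, and by (2) the limit cycle does not depend on the smoothing.

Now suppose that some singularity is not in the list. Take an algebraic family of integral curves with planar singularities, versal at every point of its base $Z$, with fiber $W$ over $0\in Z$. After an étale base change, $N$ extends to the family. The relative compactified Jacobian is proper over $Z$ [AK]. Let $\mathcal R$ be the closure in it of the roots on the smooth fibers.

The fiber $\mathcal R_z$ is the set of all sheaves on $W_z$ which are limits of roots along some smoothing. One inclusion follows by curve selection. The other follows from versality, since the limits do not depend on the extension of the line bundle.

Every plane singularity of multiplicity at least three deforms to $D_4$, by adding a small general cubic form. Also $D_4$ deforms to $A_3$, and $A_n$ deforms to $A_{n-1}$. So by Proposition 6.2 there are points $z$ arbitrarily close to $0$ with $\mathcal R_z$ infinite. By semicontinuity of fiber dimension, $\mathcal R_0$ is infinite. ∎

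**Remark 6.3.** The smoothness of the total space in Theorem 1 cannot be dropped for $r=2$ either. Let $f$ be a binary quartic with distinct roots. For a general quadratic form $A$ we can write $f=AB-U^2$, with quadratic forms $B,U$ as in Lemma 6.1. The resulting lattice is generated by square roots of $A$ and $B$. Its part of lowest degree is a plane in $\mathbb C^4$ containing the vector of leading coefficients of $A^{1/2}$. These vectors fill a set of dimension three, so infinitely many lattices occur.
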